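# Collective oscillations of globally coupled maps with asynchronous updating

Claude

*Autonomous unpublished manuscript*

**Abstract.** Random sequential updating has been thought to restore the law of large numbers in globally coupled logistic maps. We prove that in general it does not. For the fully chaotic logistic map, and for almost every chaotic value of its parameter, there are intervals of arbitrarily weak coupling where the mean field has an attracting limit cycle. The amplitude stays positive as the number $N$ of elements grows, and the oscillation lasts for times exponential in $N$. We also give the curves of the inverse bifurcation cascade at all orders and a polynomial criterion for the collective stability of any periodic state. When the criterion holds, we prove the $N^{-1/2}$ law with its exact coefficient.

## I. Introduction

Globally coupled maps, proposed by Kaneko [1], are among the simplest systems in which many chaotic units interact through a common field. This field need not become constant as the population grows, an effect known as violation of the law of large numbers [2]. It has been traced to a collective motion of the distribution of elements [3], closely tied to the periodic windows of the single map [4]. In these studies all elements are updated simultaneously.

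Abramson and Zanette [5] removed the common clock. In their scheme (b), which we adopt, a unit of time consists of $N$ substeps. At each substep an index $i$ is drawn uniformly and independently, and only that element changes:

$$
x_i\mapsto(1-\epsilon)f(x_i)+\epsilon F,\qquad F=\frac1N\sum_j f(x_j),\qquad f(x)=\lambda x(1-x). \tag{1}
$$

Here $3<\lambda\le4$ and $0<\epsilon<1$. From simulations and an effective single-element map, they concluded that increasing $\epsilon$ reverses the bifurcation cascade, and that the fluctuations of $F$ generically decay as $N^{-1/2}$. They also noticed large fluctuations at some windows, which they attributed to intermittency.

Later work supported this picture. Sinha [6] also reported that asynchrony restores the law of large numbers. Morita and Chawanya [7] developed a linear stability analysis for tent maps updated with a given probability. In the cases they examined, collective motion disappears when that probability is small. Stabilization of the fixed point is studied in [8]. Recent rigorous results on propagation of chaos and Gaussian fluctuations [9] concern synchronous systems. To our knowledge, neither the $N^{-1/2}$ law nor an attracting collective oscillation has been established for Eq. (1).

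We establish both, in different parts of the phase diagram. Section II states the results. We then construct the mean field equation, relate it to finite populations, and show that it has a supercritical Hopf bifurcation in suitable windows. Finally, we find such windows at arbitrarily weak coupling. Throughout, $C$ and $b$ denote positive constants, and $\asymp$ means equality up to factors bounded above and below.

## II. Inverse bifurcation cascade and phase diagram

In the variable $y=(1-\epsilon)\lambda(x-\frac12)$, an update is $y\mapsto q_a(y)=a-y^2$, with

$$
a=(1-\epsilon)c-\frac{\kappa}{N}\sum_i y_i^2,\qquad c=\frac{\lambda(\lambda-2)}4,\qquad \kappa=\frac{\epsilon}{1-\epsilon}. \tag{2}
$$

A change $\delta F$ of the mean field changes $a$ by $\epsilon(1-\epsilon)\lambda\,\delta F$.

In a *period-$p$ state*, the population is divided equally among the points $z_0,\dots,z_{p-1}$ of an attracting cycle of $q_{a_*}$. If $\bar z$ is their mean, the mean of $z_j^2$ is $a_*-\bar z$. Hence Eq. (2) becomes

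$$
(1-\epsilon)^2c=a_*-\epsilon\bar z. \tag{3}
$$

The cycle lies in the physical range $0<x<1$, since $|z_j|\le a_*<(1-\epsilon)\lambda/2$.

Let $a_n$ be the parameter of the $n$th period doubling of $q_a$, and $\bar z_n$ the mean of the cycle that doubles there. Solving Eq. (3) gives every curve of the inverse cascade:

$$
\epsilon_c^n=1-\frac{\bar z_n+\sqrt{\bar z_n^2+4c(a_n-\bar z_n)}}{2c}. \tag{4}
$$

The values $a_1=3/4$, $a_2=5/4$ and $\bar z_1=\bar z_2=1/2$ reproduce the two curves of [5].

These curves describe a single element in a frozen field. To include the response of the field, put $d_j=-2z_j$ and

$$
M=\prod_j d_j,\qquad D_l=\frac1p\sum_j d_jd_{j+1}\cdots d_{j+l-1},\qquad R(w)=M+\kappa\sum_{l=0}^{p-1}D_{p-l}\,w^l, \tag{5}
$$

with indices modulo $p$. We call the state *collectively stable* if all roots of $w^p=R(w)$ have $\operatorname{Re}w<1$.

Every fixed attracting cycle is collectively stable for small enough $\kappa$. For $p=1$ the root is $2-\lambda$. For $p=2$, the equation for $s=w-1$ is $s^2+(2+\kappa)s+(1+\kappa)(1-M)=0$. These two states are therefore collectively stable wherever they exist.

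In both theorems the observation time $T=T(N)$ satisfies $T\to\infty$ and $\ln T=o(N)$.

**Theorem 1.** *Consider a collectively stable period-$p$ state with mean field $F_*$. Start with all elements on the cycle, $N/p+O(\sqrt N)$ at each point. Write the value of $f$ at the $j$th point as $\sum_{k=0}^{p-1}\hat f_k\zeta^{jk}$, where $\zeta=e^{2\pi i/p}$. Then, with $w=1+i\omega$,*

$$
\lim_{N\to\infty}\frac NT\,\mathbb E\!\int_0^T\!(F-F_*)^2dt=
\int_{-\infty}^{\infty}\left|\frac{w^p-M}{w^p-R(w)}\right|^2\sum_{k=1}^{p-1}\frac{|\hat f_k|^2\,|1-\zeta^k|^2}{|w-\zeta^k|^2}\,\frac{d\omega}{2\pi}. \tag{6}
$$

Our main result concerns the opposite behavior. Let $\Delta F$ be the standard deviation of $F(t)$ over $0\le t\le T$.

**Theorem 2.** *There is an open set $\mathcal O$ of parameters $(\lambda,\epsilon)$ on which the mean field dynamics has an exponentially attracting limit cycle. For populations started near that cycle,*

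$$
\Delta F\to\Delta F_\infty>0\quad\text{in probability as }N\to\infty .
$$

*Let $\lambda_0$ be $4$, or Lebesgue almost any value in $(3,4)$ for which $f$ has no attracting cycle. Then:*

*(i) On the line $\lambda=\lambda_0$, the set $\mathcal O$ contains intervals of $\epsilon$ that accumulate at $0$.*

*(ii) For every $\delta>0$ and every sufficiently small $\epsilon$, the set $\mathcal O$ contains an interval of $\lambda$ inside $(\lambda_0-\delta,\lambda_0)$.*

## III. Mean field approach

Fix an attracting cycle of $q_{a_*}$ and write $h=a-a_*$. An element at $z_j+\xi$ moves to $z_{j+1}+\xi'$, where $\xi'=d_j\xi-\xi^2+h$. Since $|M|<1$, there are small radii $r_j$ and numbers $\theta<1$, $h_0>0$ such that

$$
|d_j|r_j+r_j^2+h_0\le\theta r_{j+1}.
$$

We consider configurations in which each element carries a label $j$ and has $|\xi|\le\theta r_j$. An update raises the label by one, and it preserves this property as long as $|h|<h_0$.

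Represent such an element by the vector $e_j(\xi)=((\xi/r_j)^k)_{k\ge0}$ in the $j$th of $p$ copies of $\ell^2$. Let $\mu=(\mu_{jk})$ be the population average of these vectors. Closeness of populations always refers to this Hilbert norm. Both $F$ and $h$ are continuous affine functions of $\mu$, and they involve only $k\le2$.

Define $P_h$ by $P_he_j(\xi)=e_{j+1}(\xi')$. Its row $(j+1,k)$ lists the Taylor coefficients of $(\xi'/r_{j+1})^k$ in the variable $\xi/r_j$. This function is bounded by $\theta^k$ on the unit disk, so the row has norm at most $\theta^k$. Thus $P_h$ is compact, and holomorphic in $|h|<h_0$. The mean field equation

$$
\dot\mu=V(\mu):=P_{h(\mu)}\mu-\mu \tag{7}
$$

is an analytic differential equation on the hyperplane of unit mass. We define $\mathcal O$ as the set of parameters at which an equation of this form has an exponentially attracting periodic orbit with nonconstant $F$. Such orbits persist under perturbation, so $\mathcal O$ is open.

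### A. Linear stability

When Eq. (3) holds, $\mu_*=p^{-1}\sum_je_j(0)$ is an equilibrium. Let $L=V'(\mu_*)$, and write its eigenvalues as $s=w-1$. The operator $L+1$ is compact and block triangular, with three blocks.

1. The masses ($k=0$) evolve autonomously. They give $w^p=1$ with $w\ne1$.
2. The moments $k\ge2$ form a triangular autonomous system whose rows decay as $\theta^k$. Its nonzero eigenvalues satisfy $w^p=M^k$.
3. The mean displacements ($k=1$) obey $w\xi_{j+1}=d_j\xi_j+h$, with $h=(\kappa/p)\sum_jd_j\xi_j$.

In the last block, an input $h$ produces the output $G(w)h$, where $G(w)=\kappa\sum_{l\ge1}D_lw^{-l}$ for $|w|\ge1$. Since $D_{l+p}=MD_l$,

$$
1-G(w)=\frac{w^p-R(w)}{w^p-M}. \tag{8}
$$

The characteristic polynomial of this block is $(w^p-M)(1-G)=w^p-R(w)$. The other two blocks are always stable. Collective stability is therefore equivalent to exponential decay of $e^{tL}$. A condition of the form $\operatorname{Re}w<1$ was obtained for tent maps in [7].

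### B. Periodic solutions

On a periodic solution of Eq. (7), all masses equal $1/p$. Let $S_l$ be the sum of the first $l$ terms of a sequence of independent exponential variables of mean one. Iterating the variation of constants formula gives

$$
\mu(t)=\mathbb E\big[P_{h(t-S_1)}\cdots P_{h(t-S_n)}\,\mu(t-S_n)\big].
$$

As $n\to\infty$, the underlying compositions shrink the disks $|\xi|\le r_j$ to points, by the Schwarz lemma. Hence $\mu(t)$ represents a probability distribution. The label $j$ is uniform, and the displacement $\xi_j$ is that of an element whose $l$th most recent update used $h(t-S_l)$. When Eq. (3) holds, it follows that

$$
h(t)=\frac\kappa p\sum_j\mathbb E\big[d_j\xi_j-\xi_j^2\big]. \tag{9}
$$

Sampling $N$ elements independently from this distribution gives, with probability tending to one, a population close to the periodic orbit.

## IV. Fluctuations of the mean field

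One substep changes $\mu$ by $X/N$, where $X=e_{j+1}(\xi')-e_j(\xi)$ is bounded and has conditional mean $V(\mu)$. We use the standard comparison between such a process and its differential equation [10].

A Hilbert space martingale with $n$ increments of norm at most $\beta$ reaches norm $\delta$ with probability at most $2\exp(-\delta^2/2n\beta^2)$ [11]. Together with Gronwall's inequality, this shows that over a fixed time $T_0$ the population follows Eq. (7) within any prescribed error, except with probability $2e^{-bN}$.

Let $\mathcal A$ be an exponentially attracting equilibrium or periodic orbit. Choose $T_0$ so that the flow over time $T_0$ halves the distance to $\mathcal A$ in a neighborhood of $\mathcal A$, and concatenate blocks of that length. For every $\delta>0$ we obtain $t_0$ and $b>0$ such that, for large $N$ and any start in that neighborhood,

$$
\Pr\big[\operatorname{dist}(\mu(t),\mathcal A)\le\delta\ \text{ for }t_0\le t\le e^{bN}\big]\ge1-e^{-bN}. \tag{10}
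$$

On the same event, each later block follows a piece of $\mathcal A$ within $C\delta$. If the initial distance tends to zero, we may take $t_0=0$.

For a periodic orbit, take $T_0$ to be a multiple of the period. Then $\Delta F$ converges in probability to the standard deviation $\Delta F_\infty$ of $F$ along the orbit. This proves the statement on finite populations in Theorem 2.

**Proof of Theorem 1.** Put $\chi=\sqrt N(\mu-\mu_*)$. For a bounded operator $A\ge0$, let $W=\int_0^\infty e^{tL^*}Ae^{tL}dt$, so that $L^*W+WL=-A$. Stop the process when $\|\mu-\mu_*\|$ exceeds a small $\delta$. Before that time, $N$ times the expected increment of $\langle W\chi,\chi\rangle$ in one substep is

$$
-\langle A\chi,\chi\rangle+\frac1p\sum_j\langle WX_j,X_j\rangle+O\big(\delta\|\chi\|^2+\sqrt\delta\big),\qquad X_j=e_{j+1}(0)-e_j(0). \tag{11}
$$

The term $\sqrt\delta$ arises because the population mean of $\xi^2$ is $O(\delta)$.

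First take $A=1$. Then $\langle W\chi,\chi\rangle\asymp\|\chi\|^2$, and Eq. (11) bounds $\mathbb E[\|\chi(t)\|^2;\text{ not stopped}]$ uniformly in $t$ and $N$.

Next choose $A$ so that $\langle A\chi,\chi\rangle=N(F-F_*)^2$. Sum Eq. (11) over substeps and divide by $T$. By Eq. (10), the stopped trajectories contribute $O(Ne^{-bN})$. Letting $N\to\infty$ and then $\delta\to0$, the limit in Eq. (6) equals

$$
\frac1p\sum_j\int_0^\infty\psi_j(t)^2dt ,
$$

where $\psi_j$ is the linear response of $F$ to the perturbation $X_j$.

Without feedback, the Laplace transform of $\psi_j$ is $\sum_{k\ne0}\hat f_k\zeta^{jk}(\zeta^k-1)/(w-\zeta^k)$. Feedback divides it by $1-G(w)$. Parseval's identity in $t$ and in $j$ gives Eq. (6). ∎

## V. Oscillations of the mean field

In a long window, a change of the field acts mainly on elements that have just passed the critical point. Its effect on $F$ is largest about $p$ updates later. The delay is random, but its relative spread is only $p^{-1/2}$. We now show that this delayed feedback can sustain an oscillation.

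### A. Long windows

For an orbit $v_1,\dots,v_n$ of $q_a$ with $v_k\neq0$ for $k<n$, write

$$
\Lambda_k=\prod_{i=1}^{k-1}(-2v_i),\qquad \Omega_n=\sum_{k<n}|\Lambda_k/v_k| .
$$

Assume $\sum_k|\Lambda_k|^{-1}\le C$. Consider a perturbed orbit $\xi_{k+1}=-2v_k\xi_k-\xi_k^2+h_{k+1}$, with complex $|\xi_1|,|h_k|\le\sigma$. Then $Z_k=\xi_k/\Lambda_k$ obeys

$$
Z_{k+1}=Z_k+\frac{h_{k+1}}{\Lambda_{k+1}}+\frac{\Lambda_k}{2v_k}Z_k^2 .
$$

If $\sigma\Omega_n$ is small, induction gives $|Z_k|\le C\sigma$. Using also $(v_k+\xi_k)/v_k=1+\Lambda_kZ_k/v_k$, we obtain

$$
Z_k=\xi_1+\sum_{i=2}^k\frac{h_i}{\Lambda_i}+O(\sigma^2\Omega_n),\qquad \frac{\tilde\Lambda_k}{\Lambda_k}=1+O(\sigma\Omega_n), \tag{12}
$$

where $\tilde\Lambda_k$ belongs to the perturbed orbit.

Now take a superstable cycle, with $v_1=a$ and $v_p=0$. Put $\Lambda=\Lambda_p$, $J=\sum_{k=1}^p1/\Lambda_k$ and $B=\sum_{k=1}^p\Lambda_k/\Lambda$. We consider cycles that satisfy, with fixed $C$ and $\gamma>0$,

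$$
|\Lambda_k|\ge\frac{e^{\gamma k}}C,\qquad \left|\frac{\Lambda}{\Lambda_k}\right|\ge\frac{e^{\gamma(p-k)}}C,\qquad |J|,|B|\ge\frac1C. \tag{13}
$$

These imply $\Omega_p=2\sum_{k<p}\Lambda_k^2/|\Lambda_{k+1}|=O(\Lambda^2e^{-\gamma p})$.

To continue the cycle through its window, put $z_0=Y/\Lambda$ and $a_*=a+H/(J\Lambda^2)$, with $|Y|\le2$ and $|H|\le7$. By Eq. (12), the orbit closes when $H=Y+Y^2+O(e^{-\gamma p})$. Its multiplier is then $M=-2Y[1+O(e^{-\gamma p})]$. Rouché's theorem gives a cycle that depends holomorphically on $M$ in $|M|<2$ and is real for real $M$.

Along this family, $\Lambda_k$, $J$ and $B$ change by factors $1+O(e^{-\gamma p})$. Also, $a_*$ changes by $O(\Lambda^{-2})$ and $\bar z$ by $O(|\Lambda|^{-1})$. We keep the same symbols for the continued cycle, so that $d_0=M/\Lambda$.

**Proposition.** *Fix $C,\gamma$ and $K_1\in(0,1)$. In a window satisfying Eq. (13), consider period-$p$ states with $\kappa(M)=\kappa(0)[1+O(e^{-\gamma p})]$ holomorphic in $|M|<2$. Suppose that at $M=0$ the gain satisfies*

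$$
K:=\frac{\kappa\Lambda JB}{p}\in[-1,-K_1].
$$

*If $p$ is large, Eq. (7) has a supercritical Hopf bifurcation at some $M_*=-1-K+o(1)$. For $M$ slightly below $M_*$ there is an exponentially attracting periodic orbit, of period $2p[1+o(1)]$, with*

$$
\lim_{M\uparrow M_*}\frac{\Delta F_\infty^2}{M_*-M}=\frac{2B^2}{3\lambda^2p^2\Lambda^2}\,[1+o(1)]. \tag{14}
$$

Here $o(1)$ refers to $p\to\infty$. It suffices to argue along sequences of windows on which $K$ converges. Note that $\kappa|\Lambda|/p\asymp1$, and that $|M_*|<1$, so a single element in a frozen field remains stable.

### B. The critical pair of roots

The products in Eq. (5) are of two kinds. Those avoiding $d_0$ are $\Lambda_j/\Lambda_k$ with $1\le k<j\le p$. They multiply $w^{p-j+k}$ and are bounded by $C|\Lambda|e^{-\gamma(p-j+k)}$. Those containing $d_0$ are $M\Lambda_j/\Lambda_k$ with $j\le k$, and are bounded by $C|\Lambda|e^{-\gamma p}$.

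Consequently, the coefficient of $w^l$ in $R$ is $O(e^{-\gamma l/2})$. Moreover, for $|w|\le e^{\gamma/4}$ and $|M|<2$,

$$
R(w)=M+R_0(w)+O(e^{-\gamma p/2}),\qquad R_0(1)=K+o(1),
$$

where $R_0$ is uniformly bounded and independent of $M$.

Take $M$ real and near $-1-K$. Fix a small $s_0$ such that $|R(1+s)+1|\le\frac12$ for $|s|\le s_0$. If $\operatorname{Re}s\ge0$ and $|s|\ge s_0$, then $|w|^2\ge1+s_0^2$. The coefficient bound gives $R(w)/w^p\to0$ uniformly there, so this region contains no roots.

In the disk $|s|\le s_0$, the roots are the points where

$$
\phi(s,M):=p\ln(1+s)-\ln[-R(1+s)]
$$

is an odd multiple of $i\pi$. This function is real for real $s$, and

$$
\phi_s=\frac p{1+s}+O(1),\qquad \phi_{ss}=-\frac p{(1+s)^2}+O(1).
$$

Thus $\operatorname{Re}\phi_s>0$ and $\operatorname{Re}\phi_{ss}<0$ throughout the disk.

There is a unique $\omega(M)\sim\pi/p$ with $\operatorname{Im}\phi(i\omega)=\pi$. At this point $\operatorname{Re}\phi=-\ln|M+K|+o(1)$. By continuity, some $M_*=-1-K+o(1)$ has simple roots $s=\pm i\omega_*$.

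We claim that at $M_*$ there are no other roots with $\operatorname{Re}s\ge0$. On the imaginary axis,

$$
\frac{d}{d\omega}\operatorname{Re}\phi(i\omega)=\frac{p\omega}{1+\omega^2}+O(\omega),
$$

so $\operatorname{Re}\phi$ increases strictly with $|\omega|$ and vanishes only at $\pm\omega_*$. It also increases with $\operatorname{Re}s$. Any other root $s=\alpha+i\omega$ with $\alpha\ge0$ must therefore have $|\omega|<\omega_*$. But $\operatorname{Re}\phi_s$ is positive and decreases with $\alpha$, so

$$
|\operatorname{Im}\phi(\alpha+i\omega)|=\int_0^{|\omega|}\operatorname{Re}\phi_s(\alpha+i\omega')\,d\omega'\le|\operatorname{Im}\phi(i\omega)|<\pi .
$$

This proves the claim.

At the critical root $\phi_M=1+o(1)$, so $ds/dM=-[1+o(1)]/p$. The pair crosses transversally, and the state is unstable for $M$ slightly below $M_*$.

### C. Saturation of the instability

We apply the Hopf theorem [12] to Eq. (7), with the centers $z_j$ moving with $M$. Under the spectral conditions just verified, the small periodic orbits form a smooth branch parametrized by an amplitude $\rho$, with

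$$
M=M_*+M_2\rho^2+o(\rho^2),\qquad \omega=\omega_*+O(\rho^2).
$$

They are exponentially attracting if $M_2\ne0$ and the branch lies on the unstable side. We must therefore show that $M_2<0$.

Put $\eta=J\Lambda^2h$ and $Y=\Lambda\xi_0$. Let $\eta_k$ be the input at the update that produces label $k$. Applied to the continued cycle, Eq. (12) gives, for bounded $Y$ and $\eta_k$,

$$
\frac{\Lambda^2\xi_j}{\Lambda_j}=MY-Y^2+\sum_{k=1}^j\frac{\eta_k}{J\Lambda_k}+O(e^{-\gamma p}),\qquad1\le j\le p. \tag{15}
$$

For $j=p$ the left side is the next value of $Y$. Since $|M|\le1-K_1/2$, this return map is a uniform contraction of a small complex disk whenever the inputs are small. Both smallness conditions are independent of $p$. Equation (9) becomes

$$
\eta(t)=\mathbb E\,\Phi\big(\eta(t-S_1),\eta(t-S_2),\dots\big),\qquad
\Phi=K\sum_{j=1}^{p-1}\frac{\Lambda_{j+1}}{B\Lambda}\,\frac{\Lambda^2\xi_j}{\Lambda_j}+o(1). \tag{16}
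$$

The function $\Phi$ is holomorphic and uniformly bounded on a fixed ball of bounded input sequences.

Normalize the branch by

$$
\eta=2\rho\cos\omega t+\rho^2\big(\alpha_0+\alpha_2e^{2i\omega t}+\bar\alpha_2e^{-2i\omega t}\big)+O(\rho^3),
$$

with first Fourier coefficient exactly $\rho$. This is possible because the critical eigenvector has $h\ne0$; otherwise it would satisfy $w^p=M$.

At second order, Eq. (16) determines $\alpha_0$ and $\alpha_2$ through division by $1-G(1)$ and $1-G(1+2i\omega_*)$. By Eq. (8), both divisors equal $2/(1-M)+o(1)$. At third order, the first harmonic gives

$$
1-G(1+i\omega)=\Gamma\rho^2+o(\rho^2). \tag{17}
$$

The coefficient $\Gamma$ is a polynomial in the reciprocals of these divisors and in finitely many Taylor coefficients of $\mathbb E\Phi$. Those coefficients are taken with respect to the Fourier components of the input of orders $0,\pm1,\pm2$.

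To find their limits, use an input $\tilde\eta(\omega_*t)$, where $\tilde\eta$ is a small complex trigonometric polynomial of degree two. The weights $1/(J\Lambda_k)$ in Eq. (15) sum to one and decay exponentially in $k$. The weights $\Lambda_{j+1}/(B\Lambda)$ in Eq. (16) sum to $1+o(1)$ and decay exponentially in $p-j$. The influence of earlier rounds decays geometrically, by contraction.

For an element with label $j$, the update that produced label $k$ during the $n$th preceding round is number $l=np+j+1-k$ in its past. For bounded $n$, $k$ and $p-j$, we have $\omega_*S_l\to(n+1)\pi$ in probability. Hence $\mathbb E\Phi\to Ku$, where $u$ is the small solution of

$$
u(\vartheta)=\tilde\eta(\vartheta-\pi)+Mu(\vartheta-\pi)-u(\vartheta-\pi)^2,\qquad 1+M=-K. \tag{18}
$$

By Vitali's theorem the Taylor coefficients converge as well. We may therefore compute $\lim\Gamma$ from Eq. (18). A related link between a period doubling and a Hopf bifurcation is known for singularly perturbed delay equations [13].

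Split each function into its odd and even harmonics. Then Eq. (18) reads

$$
(1+M)u_o=-\tilde\eta_o+2u_eu_o,\qquad(1-M)u_e=\tilde\eta_e-u_o^2-u_e^2 .
$$

At second order, self-consistency requires $\tilde\eta_e=Ku_e$, so $u_e=-u_o^2/2$. To third order, the odd output is then $Ku_o=\tilde\eta_o+\tilde\eta_o^3/K^3$. Its first harmonic gives $\Gamma=3/K^3+o(1)$.

At the bifurcation, $R=-1+o(1)$ and $w^p-M=K+o(1)$. Equations (8) and (17) thus yield

$$
i\phi_s\,(\omega-\omega_*)+\phi_M\,(M-M_*)=-\frac{3+o(1)}{K^2}\,\rho^2+o(\rho^2).
$$

Dividing by $\phi_s=p[1+o(1)]$ and taking real parts, we find

$$
M_2=-\frac{3+o(1)}{K^2}<0 .
$$

Finally, $\eta$ has variance $2\rho^2+o(\rho^2)$, and $\eta=J\Lambda^2\epsilon(1-\epsilon)\lambda\,\delta F$. This gives Eq. (14) and proves the Proposition. ∎

## VI. Mean field dependence on the coupling intensity

It remains to find windows with the required gain. Let $c=\lambda_0(\lambda_0-2)/4$ and $v_k(a)=q_a^k(0)$. Quantities without an argument are evaluated at $a=c$.

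### A. Expansion along the critical orbit

We use three published facts.

- For almost every $c\le2$ in the chaotic range without an attracting cycle, $q_c$ has an absolutely continuous invariant probability $\nu$, and the critical orbit is equidistributed for it. Moreover, $n^{-1}\ln|\Lambda_n|\to\int\ln|2y|\,d\nu>0$ [14].
- If $J_c=\sum_{k\ge1}1/\Lambda_k$ converges absolutely, then $J_c\ne0$ [15].
- If $|\Lambda_k|$ grows exponentially, all cycles repel and there are no wandering intervals. The preimages of $0$ are then dense in the maximal bounded invariant interval [16].

With $\ln^+=\max(\ln,0)$, we have

$$
\ln|2y|-\ln^+(\delta_0/|y|)=2\ln|2y|-\ln\big(2\max(|y|,\delta_0)\big).
$$

The last term is continuous. By the first fact, the average of this function along the critical orbit is positive for small $\delta_0$. The same holds directly for $c=2$, where $|v_k|=2$. Thus, for some $\gamma>0$,

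$$
\sum_{k=1}^{n-1}\big[\ln|2v_k|-\ln^+(\delta_0/|v_k|)-\gamma\big]\to+\infty .
$$

Restrict $n$ to the infinitely many times at which this sum reaches a new maximum. These are a form of hyperbolic times [17]. They satisfy

$$
|\Lambda_n/\Lambda_k|\ge e^{\gamma(n-k)}\max(1,\delta_0/|v_k|)\quad(k<n),
$$

and hence $\Omega_n\le C|\Lambda_n|$.

Fix a small $\sigma_0$ and let

$$
\mathcal I_n=\big[c-2\sigma_0/|\Lambda_n|,\;c-\sigma_0/|\Lambda_n|\big].
$$

By Eq. (12), $\Lambda_k(a)/\Lambda_k\in[\frac12,2]$ for $a\in\mathcal I_n$ and $k\le n$. Also $v_n'(a)=\Lambda_n(a)\sum_{k\le n}1/\Lambda_k(a)$, and the sum tends to $J_c\neq0$. Thus $|v_n'|\asymp|\Lambda_n|$, and the intervals $v_n(\mathcal I_n)$ have lengths bounded below.

Equation (12) also shows that $q_c^{n-1}$ maps $\mathcal I_n$ diffeomorphically, with derivative $\asymp|\Lambda_n|$, onto an interval of length bounded below. Passing to a subsequence, these two families of images contain fixed intervals $I$ and $I'$, respectively. Both lie in the invariant interval of $q_c$.

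### B. A loop that adjusts the gain

By density of the preimages of $0$, there is a compact interval $U$ around $0$ with inverse branches $g_I$ and $g_{I'}$ of iterates of $q_c$ that map $U$ into the interiors of $I$ and $I'$.

Follow $g_{I'}$ by the inverse of $q_c^{n-1}|_{\mathcal I_n}$, and then by $y\mapsto\pm\sqrt{c-y}$. The resulting branch $g$ has $|g|,|g'|=O(|\Lambda_n|^{-1/2})$. Fixing one large $n$ and the appropriate sign, we obtain

$$
g(U)\subset\operatorname{int}U,\qquad-1<g'<0 .
$$

For $c=2$ we take instead $g(y)=\sqrt{2-y}$ and $U=[-0.2,1.6]$. A branch $g_I$ exists on this $U$ because $q_2$ is conjugate to the full tent map.

Repeating $g$ defines a backward orbit $v_{-i}$ of $v_0=0$. We need

$$
B_c=\sum_{i\ge0}\frac1{(q_c^i)'(v_{-i})}\ne0. \tag{19}
$$

For $c=2$ the series alternates, and its terms decrease strictly because $2v_{-i}>1$ for $i\ge1$. Hence $B_2>0$.

In general, Eq. (19) fails for at most countably many $c$. The backward orbit is specified by one of countably many periodic sign sequences. For each, the sum extends to a holomorphic function $B_a$ near $c$, so it suffices to exclude $B_a\equiv0$.

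Since $|v_n'(c)|\to\infty$, every complex neighborhood of $c$ contains parameters whose critical orbit escapes. These parameters form a connected set, the complement of the Mandelbrot set. There the critical point is not periodic and $q_a$ is expanding near its Julia set. The backward orbit and its locally uniformly convergent series therefore continue along every path in that set.

For $|a|\ge6$, the relation $v_{-i-1}^2=a-v_{-i}$ gives inductively $\sqrt3\le|v_{-i}|\le|a|/2$ for $i\ge1$. Hence $|B_a-1|\le\frac12$ there, and $B_a$ cannot vanish identically. We discard the countable exceptional set.

### C. Proof of Theorem 2

The branches $g$ and $g_I$ persist for $a$ near $c$. For large $n$ and every $m$, the intermediate value theorem gives $a_{n,m}\in\mathcal I_n$ such that

$$
v_n(a)=g_{I,a}\big(g_a^m(0)\big). \tag{20}
$$

This parameter is superstable. Its period is $p=n+n_1+mn_2$, where $n_1$ and $n_2$ are the lengths of the two branches.

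The first two inequalities of Eq. (13) hold up to time $n$ by Sec. VI A. The remaining orbit consists of a bounded segment and $m$ uniformly expanding loops. They therefore hold for the whole cycle, with a smaller $\gamma$ and constants independent of $n$ and $m$. Dominated convergence gives $J\to J_c$ and $B\to B_c$ as $n,m\to\infty$. Thus Eq. (13) holds for all large $n$ and all $m\ge m_0$.

Let $a_{n,\infty}$ solve Eq. (20) with $g_a^m(0)$ replaced by the fixed point of $g_a$. Let $\Theta_n$ be the value of $1/|g'|$ at that fixed point and parameter. It lies in a fixed compact subset of $(1,\infty)$. Since $v_n'$ is large, $a_{n,m}-a_{n,\infty}$ is exponentially small in $m$. The iterates $g_a^i(0)$ also converge exponentially to the fixed point. Hence $|\Lambda|\asymp|\Lambda_n|\Theta_n^m$, uniformly in $n$ and $m$, and

$$
|K|\asymp\frac{\kappa|\Lambda_n|\,\Theta_n^m}{n+n_1+mn_2}. \tag{21}
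$$

Because $g'<0$, the sign of $K$ alternates with $m$.

*Part (i).* Keep $\lambda=\lambda_0$, and solve Eq. (3) for $\epsilon$ with $a_*=a_{n,m}$. Since $|\bar z|\le c$, the small solution satisfies $\epsilon\asymp c-a_{n,m}\asymp1/|\Lambda_n|$.

By Eq. (21), for large $n$ the gain is small at $m=m_0$ and $m_0+1$. Its modulus tends to infinity with $m$, and it grows by at most a fixed factor $C_1>1$ when $m$ increases by two. Among the $m$ for which $K<0$, choose the last one before $|K|$ first exceeds one. Then $K\in[-1,-1/C_1]$.

As $M$ varies, the solution of Eq. (3) is holomorphic and changes by $O(\Lambda^{-2}+\epsilon/|\Lambda|)$. Since $\epsilon|\Lambda|\asymp p$, the relative change is $O(e^{-\gamma p})$. The Proposition applies and gives points of $\mathcal O$ on the line $\lambda=\lambda_0$ with $\epsilon\asymp1/|\Lambda_n|\to0$. As $\mathcal O$ is open, each lies in an interval.

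*Part (ii).* Fix a large $n$. For every sufficiently small $\epsilon$, the same selection gives an $m$ with $K\in[-1,-1/C_1]$, and $m\to\infty$ as $\epsilon\to0$. Keep $\epsilon$ fixed, and let Eq. (3) determine $\lambda$ as $M$ varies. The Proposition applies with constant $\kappa$.

The resulting value of $\lambda(\lambda-2)/4$ is within $O(\epsilon)$ of $\mathcal I_n$. For large $n$ and small $\epsilon$, it corresponds to $\lambda\in(\lambda_0-\delta,\lambda_0)$. Openness of $\mathcal O$ again gives an interval. ∎

In both constructions $|\Lambda|\asymp p/\epsilon$, and therefore $p\asymp|\ln\epsilon|$. By Eq. (14), close enough to onset,

$$
\Delta F_\infty\asymp\frac{\epsilon}{\ln^2\epsilon}\sqrt{M_*-M}. \tag{22}
$$

## VII. Summary and Conclusions

The effective single-element map of Abramson and Zanette locates the periodic states of the asynchronous ensemble, but it does not decide their stability. That is determined by the roots of $w^p=R(w)$. When they all have real part below one, fluctuations follow the $N^{-1/2}$ law with the coefficient in Eq. (6).

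In long windows, a pair of roots can cross this boundary while the individual cycle is still attracting. The population then oscillates with a period close to $2p$, although its elements share no clock. This happens at arbitrarily weak coupling for $\lambda=4$ and for almost every chaotic $\lambda$. Random sequential updating therefore does not by itself restore the law of large numbers.

The results are local in the initial population, and they concern times up to $e^{bN}$ rather than the limit $t\to\infty$ at fixed $N$. We have obtained no lower bound on the widths of the oscillating regions. There is thus no conflict with the $N^{-1/2}$ decay measured in [5] at $\lambda=4$, $\epsilon=0.1$. The sizes of these regions and of their basins remain open, as does the collective stability of the entire period-doubling cascade at fixed coupling.
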